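\documentclass[a4paper]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb,enumerate,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\operatorname}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CW}{\widetilde{\mathrm{CH}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\Sq}{\operatorname{Sq}^2}
\newcommand{\I}{\mathbf{I}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\cb}{\overline{c}}

\begin{document}

\title[The Chow--Witt ring of $\BB\SL_n$]{The Chow--Witt ring of $\BB\SL_n$ via a Koszul complex}
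\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hornbostel and Wendt describing the Chow--Witt ring of the classifying space of $\SL_n$. The mod $2$ Chow ring of this space, with the differential $\Sq$, is a Koszul complex. Its exactness shows that Bockstein classes are detected mod $2$, that the known relations among them are complete, and which Chow classes lift to Chow--Witt theory. The rest of the ring is read off from the Gysin sequence in Witt-sheaf cohomology, using only formal properties of Euler classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which characteristic classes does an oriented vector bundle have in Chow--Witt theory, and how do they multiply? Hornbostel and Wendt answered this in \cite{HW} by computing $\CW^\bullet(\BB\SL_n)$. Their answer combines Totaro's ring $\CH^\bullet(\BB\SL_n)=\mathbb{Z}[c_2,\dots,c_n]$ with an algebraic form of Brown's presentation \cite{brown} of $\HH^\bullet(\mathrm{BSO}(n),\mathbb{Z})$. Most of the effort in their proof goes into the Bockstein classes. The purpose of this note is to give a complete proof in which these classes are handled by a single observation from commutative algebra.

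To state the result, put $m=\lfloor(n-1)/2\rfloor$. Write $\Ch=\CH/2$, and let $\rho$ and $\beta$ be the reduction and Bockstein maps between $\HH^\bullet(-,\I^\bullet)$ and $\Ch^\bullet$. Let $e_n$ and $p_i$ be the Euler and Pontryagin classes, of degrees $n$ and $2i$. For $J\subseteq\{1,\dots,m\}$ set
\[
c_J=\prod_{j\in J}c_{2j},\qquad p_J=\prod_{j\in J}p_{2j},\qquad \beta_J=\beta(\cb_J),\qquad s_J=\sum_{k\in J}c_{2k+1}\,c_{J\setminus\{k\}},
\]
so that $\beta_\emptyset=0$. A bar denotes reduction mod $2$, and $\Delta$ denotes symmetric difference. The following is \cite[Theorem 1.3]{HW}.

\begin{theorem}
\label{thm:main}
Let $F$ be a perfect field with $\op{char}F\neq2$, and let $n\geq2$.
\begin{enumerate}[(i)]
\item With $\partial(x)=\beta(\overline{x})$ for $x\in\CH^\bullet(\BB\SL_n)$, change of coefficients gives a cartesian square of graded rings
\[
\xymatrix{
\CW^\bullet(\BB\SL_n)\ar[r]\ar[d]&\ker\partial\ar[d]^{\bmod 2}\\
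\HH^\bullet(\BB\SL_n,\I^\bullet)\ar[r]_-\rho&\Ch^\bullet(\BB\SL_n).
}
\]
\item The subring $\ker\partial\subseteq\mathbb{Z}[c_2,\dots,c_n]$ is generated by $c_n$, the $c_{2i+1}$ and $c_{2i}^2$ for $1\leq i\leq m$, and the classes $2c_J$ and $s_J$.
\item As a graded-commutative $\op{W}(F)$-algebra, $\HH^\bullet(\BB\SL_n,\I^\bullet)$ is presented by the generators $p_2,p_4,\dots,p_{2m}$, $e_n$ and $\beta_J$ for $J\neq\emptyset$, and the relations
\begin{enumerate}[(1)]
\item $\op{I}(F)\beta_J=0$,
\item $e_n=\beta_{\{m\}}$ if $n$ is odd,
\item $\displaystyle\beta_J\,\beta_{J'}=\sum_{k\in J}\beta_{\{k\}}\;p_{(J\setminus\{k\})\cap J'}\;\beta_{\Delta(J\setminus\{k\},J')}$.
\end{enumerate}
Moreover, $\rho(p_{2i})=\cb_{2i}^2$, $\rho(e_n)=\cb_n$ and $\rho(\beta_J)=\overline{s}_J$.
\end{enumerate}
\end{theorem}

The generators $s_J$ in (ii) are missing from the statement printed in \cite{HW}. They are redundant for $n\leq4$ and necessary for $n\geq5$, cf.\ Remark~\ref{rem:kernel}. The need to correct the printed kernel was noted by Brazelton and Wendt \cite[Theorem 5.26]{BW}.

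Let us compare with the earlier proofs. The one in \cite{HW} first computes $\CW^\bullet(\BB\Sp_{2n})$, using the quaternionic projective bundle theorem and a symplectic splitting principle. It then carries the whole presentation through an induction on the rank. The closest work to ours is Wendt's simplification \cite{wendt}, written for $\mathrm{GL}_n$ and used again in \cite{HMW,BW}. From it we take the idea of viewing $\I^\bullet$-cohomology as an extension of $\W$-cohomology by $\op{Im}\beta$. Once $\W$-cohomology is known, that approach has two further steps. The first is the injectivity of $\rho$ on $\op{Im}\beta$. In \cite[Section 2.4]{wendt} this is deduced from freeness of $\W$-cohomology and the assertion that the non-geometric group $\HH^q(X,\I^{q+1})$ maps into $\op{I}(F)\cdot\HH^q(X,\I^q)$. That assertion needs information about $X$, as it fails for $X=\mathbb{G}_{\mathrm m}$ over $\mathbb{C}$ and $q=0$. The second step is to present $\op{Im}\Sq$ by generators and relations, for which the model has been the linear independence arguments of Brown and \v{C}adek \cite{brown,cadek}.

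We replace both steps by Proposition~\ref{prop:koszul}: the complex $(\Ch^\bullet(\BB\SL_n),\Sq)$ is the Koszul complex of the sequence $\cb_3,\cb_5,\dots,\cb_{2m+1}$. Its cycles are visibly in the image of $\rho$, which gives the injectivity in one line, independently of any computation of $\W$-cohomology. Its syzygies are instances of relation (3), which gives the presentation. Part (ii) is the same list of cycles, lifted to $\mathbb{Z}$. Computing Bockstein cohomology is of course a classical way to control torsion, cf.\ \cite[\S30]{BH} for $\mathrm{BSO}(n)$ and \cite{yang} for split Milnor--Witt motives.

The $\W$-cohomology of $\BB\SL_n$ is known from the work of Ananyevskiy \cite{ananyevskiy}. We do not assume it, but prove it by the Gysin induction of \cite[\S15]{MS}, which \cite{wendt} also follows. We arrange the induction so that it needs no Whitney formula for Pontryagin classes, no formula for the Euler class of a dual bundle, and no evaluation of the boundary map on an Euler class. Relation (2), which \cite{HW} takes from \cite{fasel:ij}, comes out as a consequence.

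\emph{Structure of the paper:} Section~\ref{sec:recall} lists the general facts we quote, and Section~\ref{sec:classes} introduces the characteristic classes. We compute $\W$-cohomology in Section~\ref{sec:witt} and treat the Koszul complex in Section~\ref{sec:koszul}. The theorem is assembled in Section~\ref{sec:proof}. No result of \cite{HW} or of its sequels is assumed.

\emph{Conventions:} The field $F$ is as in the theorem, schemes are smooth over $F$, and cohomology is Nisnevich cohomology. We put $\I^j=\W$ for $j\leq0$. Graded-commutative means $xy=(-1)^{|x||y|}yx$, with no further condition on squares.

\section{Recollection on Chow--Witt theory}
\label{sec:recall}

\subsection{Coefficients and the Bockstein map}

Let $\mathbf{A}_\bullet$ be one of the graded sheaves of rings $\KMW_\bullet$, $\I^\bullet$, $\KM_\bullet$, $\KM_\bullet/2$, or $\W$ placed in every degree. We use the foundations in \cite{fasel:memoir,fasel:ring,morel:book}. The groups $\HH^q(X,\mathbf{A}_j)$ are homotopy invariant, and they have pullbacks and products compatible with change of coefficients. They are computed by a Gersten complex whose term of degree $i$ is the sum of the groups $\mathbf{A}_{j-i}(F(x))$, suitably twisted, over the points $x$ of codimension $i$. For $j=q$, the sheaves $\KMW_q$, $\KM_q$ and $\KM_q/2$ give $\CW^q$, $\CH^q$ and $\Ch^q$. The rings $\HH^\bullet(X,\I^\bullet)=\bigoplus_q\HH^q(X,\I^q)$ and $\HH^\bullet(X,\W)$ are graded-commutative $\op{W}(F)$-algebras.

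There are exact sequences of sheaves, cf.\ \cite{morel:puissances},
\begin{gather}
0\to\KMW_q\to\I^q\oplus\KM_q\to\KM_q/2\to0,\label{eq:mv}\\
0\to\I^{q+1}\to\I^q\to\KM_q/2\to0.\label{eq:milnor}
\end{gather}
The second yields an exact sequence of $\op{W}(F)$-modules
\begin{equation}
\label{eq:baer}
\HH^q(X,\I^q)\xrightarrow{\rho}\Ch^q(X)\xrightarrow{\beta}\HH^{q+1}(X,\I^{q+1})\xrightarrow{w}\HH^{q+1}(X,\W)\to0.
\end{equation}
Indeed, in degrees $\geq q$ the Gersten complexes of $\I^q$ and $\W$ coincide, and that of $\KM_q/2$ ends in degree $q$. Both $\rho$ and $w$ are ring homomorphisms, and $\op{I}(F)$ annihilates $\Ch^\bullet(X)$.

By \cite[Theorem 1.1]{totaro:witt}, the composite $\rho\beta$ is the Steenrod operation $\Sq$. This is a natural derivation of $\Ch^\bullet(X)$ which squares classes of degree $1$, cf.\ \cite{brosnan}. Applying it to the elementary symmetric functions of the Chern roots of a vector bundle gives
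\begin{equation}
\label{eq:wu}
\Sq\cb_i=\cb_1\cb_i+(i+1)\cb_{i+1}.
\end{equation}

\subsection{Euler classes and the Gysin sequence}

An orientation of a vector bundle is a trivialization of its determinant. An oriented bundle $E$ of rank $r$ on $X$ has an Euler class $e(E)\in\CW^r(X)$ lifting $c_r(E)$, cf.\ \cite[Chapitre 13]{fasel:memoir} and \cite{AF}. It is natural in the oriented bundle and satisfies $e(E\oplus E')=e(E)e(E')$. Rescaling the orientation by a unit $u$ multiplies it by $\langle u\rangle$. We keep the name of a class when changing coefficients.

Let $\pi\colon E\setminus0\to X$ be the complement of the zero section. Localization and d\'evissage give the exact Gysin sequence
\begin{multline}
\label{eq:gysin}
\cdots\to\HH^{q-r}(X,\mathbf{A}_{j-r})\xrightarrow{e(E)}\HH^q(X,\mathbf{A}_j)\xrightarrow{\pi^\ast}\HH^q(E\setminus0,\mathbf{A}_j)\\
\xrightarrow{\delta}\HH^{q-r+1}(X,\mathbf{A}_{j-r})\xrightarrow{e(E)}\cdots,
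\end{multline}
in which $\delta(x\cdot\pi^\ast y)=\pm\delta(x)\cdot y$.

\subsection{Classifying spaces}

As in \cite{totaro:bg} and \cite[Section 3]{AF}, $\BB G$ stands for a quotient scheme $U/G$. Here $U$ is an open subset of a representation, $G$ acts freely on $U$, and the complement of $U$ has large codimension compared to the degrees under consideration. In those degrees the cohomology does not depend on $U$. Using the same $U$ for a closed subgroup defines restriction maps. We write $\gamma$ for the universal oriented bundle on $\BB\SL_n$. By \cite{totaro:bg}, its Chern classes satisfy $c_1=0$ and $\CH^\bullet(\BB\SL_n)=\mathbb{Z}[c_2,\dots,c_n]$.

\begin{lemma}
\label{lem:sphere}
Let $G'\subset G$ be $\SL_{r-1}\subset\SL_r$ or $\Sp_{2r-2}\subset\Sp_{2r}$, with $r\geq2$. Let $V$ be the standard representation of $G$ or its dual, and $E$ the associated bundle on $\BB G$. Then $\pi^\ast$ in \eqref{eq:gysin} is identified with restriction from $\BB G$ to $\BB G'$.
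\end{lemma}

\begin{proof}
We have $V\setminus0=G/(N\rtimes G')$ with $N$ split unipotent, so $E\setminus0=U/(N\rtimes G')$. The group $N\rtimes G'$ is special. Hence $U/G'\to E\setminus0$ is a Zariski locally trivial bundle with fiber the affine space $N$, and homotopy invariance applies.
\end{proof}

\section{Characteristic classes for oriented bundles}
\label{sec:classes}

We put $e_n=e(\gamma)$, and define Pontryagin classes with the conventions of \cite{HW}. Symplectic bundles are oriented by their symplectic bases $v_1,v_1^\ast,\dots,v_r,v_r^\ast$. For $1\leq i<r$, restriction from $\BB\Sp_{2r}$ to $\BB\Sp_{2r-2}$ is bijective on $\CW^{2i}$ and on $\CH^{2i}$, because the two adjacent terms of \eqref{eq:gysin} have negative cohomological degree. So for $1\leq i\leq n$ there is a unique class $b_i\in\CW^{2i}(\BB\Sp_{2n})$ which restricts to the Euler class on $\BB\Sp_{2i}$. Its image in $\CH^{2i}$ is $c_{2i}$, since this holds on $\BB\Sp_{2i}$.

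\begin{definition}
The Pontryagin class $p_i\in\CW^{2i}(\BB\SL_n)$ is the restriction of $b_i$ along the embedding $\SL_n\subset\Sp_{2n}$ given by the action on $F^n\oplus(F^n)^\vee$.
\end{definition}

By construction, $p_i$ restricts to $p_i$ on $\BB\SL_{n-1}$ for $i<n$. Its image in the Chow ring is $c_{2i}(\gamma\oplus\gamma^\vee)=\sum_j(-1)^jc_jc_{2i-j}$. Therefore
\begin{equation}
\label{eq:rho}
\rho(p_i)=\cb_i^2,\qquad\rho(e_n)=\cb_n.
\end{equation}
The top class $p_n$ is the Euler class of $\gamma\oplus\gamma^\vee$ with its symplectic orientation. For $n=2k$ this differs from the product orientation by the sign $(-1)^k$ of a shuffle, so
\begin{equation}
\label{eq:top}
p_{2k}=(-1)^k\,e(\gamma)\,e(\gamma^\vee)\quad\text{in }\HH^\bullet(\BB\SL_{2k},\W).
\end{equation}

The next fact is due to Ananyevskiy \cite[Corollary 2]{ananyevskiy}. For related arguments with scalings and residues, cf.\ \cite[Section 7]{ananyevskiy:sl} and \cite[Section 4]{levine}.

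\begin{lemma}
\label{lem:odd}
If $E$ is an oriented bundle of odd rank $r$ on $X$, then $e(E)=0$ in $\HH^r(X,\W)$.
\end{lemma}

\begin{proof}
Let $\pi\colon X\times\mathbb{G}_{\mathrm m}\to X$ be the projection and $t$ the coordinate on $\mathbb{G}_{\mathrm m}$. Multiplication by $t$ is an automorphism of $\pi^\ast E$ of determinant $t^r$. Since $\langle t^r\rangle=\langle t\rangle$, we get $\pi^\ast e(E)=\langle t\rangle\cdot\pi^\ast e(E)$. Apply the map $\delta$ of \eqref{eq:gysin} for the trivial line bundle. The left side goes to $0$. The right side goes to $\pm e(E)$, because $\delta\langle t\rangle$ is the residue of $\langle t\rangle$ along $t=0$, which is $1$.
\end{proof}

\section{\texorpdfstring{$\HH^\bullet(\BB\SL_n,\W)$}{H(BSLn,W)}: induction on the rank}
\label{sec:witt}

\begin{proposition}
\label{prop:witt}
For $n\geq1$, the ring $\mathscr{W}_n=\HH^\bullet(\BB\SL_n,\W)$ is the polynomial ring
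\[
\mathscr{W}_n=\begin{cases}\op{W}(F)[p_2,p_4,\dots,p_{2m}]&n=2m+1,\\ \op{W}(F)[p_2,p_4,\dots,p_{2m},e_n]&n=2m+2.\end{cases}
\]
\end{proposition}

\begin{proof}
The group $\SL_1$ is trivial, so $\mathscr{W}_1=\op{W}(F)$. Let $n\geq2$ and assume the claim for $n-1$. Lemma~\ref{lem:sphere} gives an exact sequence
\[
\cdots\xrightarrow{\delta}\mathscr{W}_n\xrightarrow{e_n}\mathscr{W}_n\xrightarrow{\op{res}}\mathscr{W}_{n-1}\xrightarrow{\delta}\mathscr{W}_n\xrightarrow{e_n}\cdots,
\]
where $\delta$ lowers degrees by $n-1$.

\emph{Even case, $n=2m+2$.} The generators of $\mathscr{W}_{n-1}$ are restrictions, so $\op{res}$ is onto and $\delta=0$. Thus $e_n$ is not a zero divisor, and $\mathscr{W}_n/(e_n)$ is the polynomial ring on $p_2,\dots,p_{2m}$. By induction on the degree, every element of $\mathscr{W}_n$ is uniquely a polynomial in these classes and $e_n$.

\emph{Odd case, $n=2m+1$.} Here $\mathscr{W}_{n-1}=\op{W}(F)[p_2,\dots,p_{2m-2},e]$ with $e=e_{2m}$. Let $e'\in\mathscr{W}_{n-1}$ be the Euler class of the dual universal bundle. By Lemma~\ref{lem:sphere}, $e$ and $e'$ generate the same ideal, namely the kernel of restriction to $\mathscr{W}_{n-2}$. They have the same degree and $e$ is a polynomial variable, so $e'=ue$ with $u\in\op{W}(F)^\times$. By \eqref{eq:top}, $\op{res}(p_{2m})=(-1)^mue^2$. Hence $p_2,\dots,p_{2m}$ are algebraically independent in $\mathscr{W}_n$, and the $\op{W}(F)$-subalgebra $P$ which they generate satisfies
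\[
\mathscr{W}_{n-1}=\op{res}(P)\oplus e\cdot\op{res}(P).
\]
By Lemma~\ref{lem:odd} we have $e_n=0$, so $\delta$ is surjective and $\op{res}$ is injective. Surjectivity gives $\mathscr{W}_n=\delta(e)\cdot P$. The class $\delta(e)$ has degree $0$, and injectivity shows that the degree $0$ part of $\mathscr{W}_n$ is $\op{W}(F)$. So $\mathscr{W}_n=P$.
\end{proof}

\section{\texorpdfstring{$\Ch^\bullet(\BB\SL_n)$}{Ch(BSLn)}: a Koszul complex}
\label{sec:koszul}

From now on $n\geq2$ is fixed, and $\mathscr{H}=\HH^\bullet(\BB\SL_n,\I^\bullet)$. Let $S$ be the polynomial subring of $\Ch^\bullet(\BB\SL_n)=\mathbb{F}_2[\cb_2,\dots,\cb_n]$ on the variables
\[
\cb_{2i}^2,\quad\cb_{2i+1}\quad(1\leq i\leq m),\qquad\text{and }\cb_n\text{ if $n$ is even}.
\]
Then $\Ch^\bullet(\BB\SL_n)$ is a free $S$-module with basis $\cb_J$, $J\subseteq\{1,\dots,m\}$.

\begin{proposition}
\label{prop:koszul}
The operation $\Sq$ on $\Ch^\bullet(\BB\SL_n)$ is $S$-linear, and $\Sq\cb_J=\overline{s}_J$. Its kernel is spanned over $S$ by $1$ and the $\overline{s}_J$.
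\end{proposition}

\begin{proof}
By \eqref{eq:wu}, the derivation $\Sq$ sends $\cb_{2i}$ to $\cb_{2i+1}$ and kills the generators of $S$. So it is $S$-linear, and
\[
\Sq\cb_J=\sum_{k\in J}\cb_{2k+1}\,\cb_{J\setminus\{k\}}.
\]
With $\cb_J$ placed in homological degree $|J|$, this is the Koszul complex over $S$ of the sequence $\cb_3,\cb_5,\dots,\cb_{2m+1}$. These are distinct variables of $S$, so the complex is exact in positive degrees. The cycles are therefore $S\cdot1$ in degree $0$ and the boundaries in positive degrees.
\end{proof}

\begin{corollary}
\label{cor:detect}
We have $\ker\Sq=\op{Im}\rho=\ker\beta$. An element $x\in\mathscr{H}$ with $w(x)=0$ and $\rho(x)=0$ is zero.
\end{corollary}

\begin{proof}
The subring $\op{Im}\rho$ contains $\cb_{2i}^2$ and $\cb_n$ by \eqref{eq:rho}. It also contains $\overline{s}_J=\rho(\beta_J)$, and in particular $\cb_{2i+1}=\overline{s}_{\{i\}}$. By the proposition and \eqref{eq:baer},
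\[
\ker\Sq\subseteq\op{Im}\rho=\ker\beta\subseteq\ker\Sq.
\]
If $w(x)=0$, then $x=\beta(y)$ for some $y$. If also $\rho(x)=\Sq y=0$, then $y\in\ker\beta$.
\end{proof}

\section{\texorpdfstring{$\CW^\bullet(\BB\SL_n)$}{CH(BSLn)}: proof of the theorem}
\label{sec:proof}

\subsection{The cartesian square}

Part (i) only uses that the Chow groups have no $2$-torsion, as observed in \cite[Proposition 2.11]{HW}. Here is a direct argument. Fix $q$ and an approximation $X$ of $\BB\SL_n$. Since $\op{Im}\rho=\ker\beta$, the fiber product in (i) equals $\HH^q(X,\I^q)\times_{\Ch^q(X)}\CH^q(X)$. By the long exact sequence of \eqref{eq:mv}, $\CW^q(X)$ maps onto this group, and the map is injective if
\[
\HH^{q-1}(X,\KM_q)\to\HH^{q-1}(X,\KM_q/2)
\]
is onto. A class on the right is represented by some $f\in\bigoplus_{x\in X^{(q-1)}}F(x)^\times$ with $\op{div}f=2z$ for a cycle $z$. As $\CH^q(X)$ is torsion-free, $z=\op{div}g$ for some $g$. Then $fg^{-2}$ is a cocycle lifting the given class. This proves (i).\qed

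\subsection{The kernel of the integral Bockstein map}

Let $\widetilde{S}\subseteq\CH^\bullet(\BB\SL_n)$ be the subring generated by $c_n$ and the $c_{2i}^2$, $c_{2i+1}$ with $1\leq i\leq m$. It reduces onto $S$, and the $c_J$ span the Chow ring over it. By Corollary~\ref{cor:detect}, $\ker\partial$ is the preimage of the subring $\ker\Sq$. By Proposition~\ref{prop:koszul}, this preimage is spanned over $\widetilde{S}$ by $1$, the $s_J$ and the $2c_J$. This proves (ii).\qed

\begin{remark}
\label{rem:kernel}
For $n\leq4$, the only nonzero $s_J$ that can occur is $c_3$. For $n\geq5$, the class $s_{\{1,2\}}=c_3c_4+c_5c_2$ lies in $\ker\partial$, and its reduction is not in $S=S\cdot\cb_\emptyset$. So it is not in the subring generated by $\widetilde{S}$ and $2\,\CH^\bullet(\BB\SL_n)$.
\end{remark}

\subsection{The presentation}

The formulas for $\rho$ in (iii) are \eqref{eq:rho} and Proposition~\ref{prop:koszul}.

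\emph{The relations hold.} Relation (1) holds because $\beta$ is $\op{W}(F)$-linear. The ring homomorphism $w$ kills both sides of (2) and (3), by \eqref{eq:baer} and Lemma~\ref{lem:odd}. By Corollary~\ref{cor:detect} we may therefore check these relations after applying $\rho$. Both sides of (2) reduce to $\cb_n$. For (3), we use the $S$-linearity of $\Sq$ and the identity $\cb_A\cb_{J'}=\cb_{A\cap J'}^2\,\cb_{\Delta(A,J')}$:
\[
\overline{s}_J\cdot\Sq\cb_{J'}=\Sq(\overline{s}_J\,\cb_{J'})=\sum_{k\in J}\cb_{2k+1}\;\cb_{(J\setminus\{k\})\cap J'}^2\;\Sq\cb_{\Delta(J\setminus\{k\},J')}.
\]

\emph{The classes generate, and the relations are complete.} Let $\mathscr{R}$ be the algebra defined by the presentation in (iii). Denote its generators by $P_{2i}$, $E_n$ and $B_J$, with $B_\emptyset=0$. We have just obtained a homomorphism $\theta\colon\mathscr{R}\to\mathscr{H}$. Let $T\subset\mathscr{R}$ be the ideal generated by the $B_J$. Then $\mathscr{R}/T$ is the polynomial ring over $\op{W}(F)$ on the $P_{2i}$ and, for even $n$, on $E_n$. By Proposition~\ref{prop:witt}, $w\theta$ induces an isomorphism
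\begin{equation}
\label{eq:quotient}
\mathscr{R}/T\cong\mathscr{W}_n.
\end{equation}

By (1), $T$ is a module over $\mathscr{R}/\op{I}(F)\mathscr{R}$, which is a commutative $\mathbb{F}_2$-algebra. We make $T$ an $S$-module by letting the variables $\cb_{2i}^2$ and $\cb_{2i+1}$ act as $P_{2i}$ and $B_{\{i\}}$, and letting $\cb_n$ act as $E_n$. For odd $n$ this is consistent by (2). Define an $S$-linear map
\[
b\colon\Ch^\bullet(\BB\SL_n)\to T,\qquad\cb_J\mapsto B_J.
\]
It has three properties.
\begin{enumerate}[(a)]
\item \emph{$b$ is onto.} Its image contains the $B_J$. It is stable under multiplication by $\op{W}(F)$, the $P_{2i}$ and $E_n$ by construction, and under multiplication by the $B_J$ by (3).
\item \emph{$\theta b=\beta$.} Both maps are killed by $w$. After composing with $\rho$, both are $S$-linear and send $\cb_J$ to $\overline{s}_J$. Now apply Corollary~\ref{cor:detect}.
\item \emph{$b$ kills $\ker\beta$.} By Section~\ref{sec:koszul}, it suffices to check this on $1$ and on the $\overline{s}_K$. We have $b(1)=B_\emptyset=0$, which also settles the case $|K|\leq1$. Otherwise write $K=J\sqcup\{l\}$. Relation (3) for $J$ and $J'=\{l\}$ reads $B_JB_{\{l\}}=\sum_{k\in J}B_{\{k\}}B_{K\setminus\{k\}}$. Since $2T=0$, we obtain
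\[
b(\overline{s}_K)=\sum_{k\in K}B_{\{k\}}B_{K\setminus\{k\}}=B_JB_{\{l\}}+B_{\{l\}}B_J=0.
\]
\end{enumerate}
The image of $\theta$ contains $\op{Im}\beta=\ker w$ by (b), and maps onto $\mathscr{W}_n$ by \eqref{eq:quotient}. So $\theta$ is surjective. If $\theta(x)=0$, then $x\in T$ by \eqref{eq:quotient}, so $x=b(y)$ by (a). Then $\beta(y)=0$ by (b), and $x=0$ by (c). This proves (iii) and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Odd Pontryagin classes and stabilization}

The same method gives the supplementary identities considered in \cite[Section 6]{HW}.

\begin{corollary}
In $\mathscr{H}$ we have $p_{2i+1}=\beta(\cb_{2i}\cb_{2i+1})$ for $2i+1\leq n$. For $n=2m+1$, restriction to $\BB\SL_{n-1}$ sends $p_{2m}$ to $(-1)^me_{n-1}^2$, and it sends $\beta_{J\sqcup\{m\}}$ to $\beta_J\,e_{n-1}$.
\end{corollary}

\begin{proof}
Each identity holds after applying $\rho$, by \eqref{eq:wu} and \eqref{eq:rho}. By Corollary~\ref{cor:detect}, it remains to apply $w$. The class $p_{2i+1}$ has degree $4i+2$ and is restricted from some odd rank, where $\W$-cohomology lives in degrees divisible by $4$. So $w$ kills both sides of the first identity. It also kills both sides of the last one. For the second, we need the unit $u$ in the proof of Proposition~\ref{prop:witt} to be $1$. On the diagonal subgroup $\SL_2\subset\SL_{2m}$, the oriented bundles $\gamma$ and $\gamma^\vee$ are isomorphic. Hence $e'=ue$ restricts to $e_2^m=ue_2^m$ in $\mathscr{W}_2=\op{W}(F)[e_2]$, and $u=1$.
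\end{proof}

\end{document}
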